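# The optimal field-of-definition bound on projective space is exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n$ be the least integer such that every structure on $\mathbb P^n$ with finite automorphism group (for example, a dynamical system) is defined over an extension of degree at most $C_n$ of its field of moduli. It was known that $C_n$ is finite in characteristic $0$, with a bound of tower type, and that there $C_2\in\{3,4\}$. We prove that $2^{n+1}/(n+2)\le C_n\le 4^n$, where the upper bound holds in every characteristic. We determine $C_n$ for $n\le 6$. We also show that the gcd of the degrees of the fields of definition always divides $(n+1)!$, and that $(n+1)!$ is optimal for every $n$.

## 1. Introduction

Let $k$ be a field with separable closure $K$, and let $\Gamma=\mathrm{Gal}(K/k)$. A *structure on $\mathbb P^n$* is an element $\xi$ of a set on which $\mathrm{PGL}_{n+1}(K)\rtimes\Gamma$ acts, subject to two conditions: $\xi$ is fixed by an open subgroup of $\Gamma$, and its stabilizer $\mathrm{Aut}(\xi)\subset \mathrm{PGL}_{n+1}(K)$ is finite. Endomorphisms of $\mathbb P^n$ of degree at least $2$ are examples [Le]. So are subvarieties and cycles with finite stabilizer.

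The *field of moduli* $k_\xi$ is the fixed field of $\{\sigma\in\Gamma:\sigma\xi\in \mathrm{PGL}_{n+1}(K)\xi\}$. A finite extension $L\subset K$ of $k$ is a *field of definition* if some element of $\mathrm{PGL}_{n+1}(K)\xi$ is fixed by $\mathrm{Gal}(K/L)$. Its *degree* is $[L:k_\xi]$. Let $C_n$ be the supremum, over all $k$ and $\xi$, of the least degree of a field of definition.

### Previous results

Hidalgo [Hi] proved the bound $2$ for rational maps of $\mathbb P^1$. Doyle and Silverman [DS] obtained a bound $C(n,d)$ for endomorphisms of $\mathbb P^n$ of degree $d$ over number fields and their completions. They asked whether the dependence on $d$ can be removed.

Bresciani [B2] answered this by proving that $C_n$ is finite in characteristic $0$. He remarks that his proof would give something like
$$(n+1)!^{(n+1)!^{(n+1)!}},$$
and that a reasonable estimate should require a completely different strategy. He also leaves open whether $C_2$ is $3$ or $4$. The only general lower bound I know of is $n+1$, which comes from Brauer–Severi varieties. The recent papers [BVY] and [BY] give criteria for the field of moduli itself to be a field of definition.

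### New results

Let $s(N)$ be the number of ones in the binary expansion of $N$. Let $r(N)$ be the largest number of disjoint pairs of adjacent ones in it. Put
$$\beta(N)=2^{N-s(N)}(3/2)^{r(N)}\ \ge\ \frac{2^N}{N+1}.$$

**Theorem A.** *For all $n\ge1$ we have $\beta(n+1)\le C_n\le 4^n$.*

In particular, the Doyle–Silverman question has a positive answer in positive characteristic too.

**Theorem B.** *For $n\le 6$ we have $C_n=\beta(n+1)$. That is, $C_1,\dots,C_6$ are $2,3,8,8,24,24$.*

**Theorem C.** *For every structure on $\mathbb P^n$, the gcd of the degrees of its fields of definition divides $(n+1)!$. No smaller positive integer has this property.*

All the lower bounds are attained by endomorphisms of $\mathbb P^n$ over finitely generated extensions of $\mathbb C$. So the three theorems remain true if one considers only dynamical systems in characteristic $0$. We also show that no polynomial bound in $n$ holds even for $k=\mathbb Q$ (Corollary 8.4). I do not know whether $C_n=\beta(n+1)$ for $n\ge7$.

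### Method

The starting point is Bresciani's work [B1] on divisors on $\mathbb P^1$. There, descent is governed by rational points on the *compression*, the canonical model of $\mathbb P^1/\mathrm{Aut}(\xi)$ over the field of moduli (an idea going back to [DE]). He shows that the compression can lack rational points only when the group is cyclic, so that the compression is toric.

We carry out this reduction to the toric case in every dimension, with control of the degree (§4). The toric case then becomes a problem about permutation modules (§5), which we solve in §6.

Other borrowed ideas are credited where they occur. The classification of finite simple groups enters only in the bound $4^n$, through the following result.

**Maróti's theorem** [Ma, Corollary 1.2]. *A primitive permutation group of degree $m$ that does not contain $A_m$ has order less than $3^m$.*

## 2. Descent systems

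We describe residual gerbes by group extensions. For a nonzero finite-dimensional $K$-vector space $V$, let $\mathrm{P\Gamma L}(V)$ be the group of bijections that are $\sigma$-semilinear for some $\sigma\in\Gamma$, modulo $K^\times$.

A *system* $(E,V)$ consists of:

- a profinite group $E$ and a continuous homomorphism $\pi:E\to\Gamma$ with open image and finite kernel $G$;
- a homomorphism $E\to\mathrm{P\Gamma L}(V)$ over $\pi$, for which the points of $\mathbb P(V)$ have open stabilizers.

Passing to an open subgroup, a stable subspace or a stable quotient gives another system. The *degree* of an open subgroup $H\subset E$ is $[\pi(E):\pi(H)]$. It divides $[E:H]$ and is multiplicative in towers.

We say that $H$ *splits* $V$ if $H\cap G$ acts trivially on $\mathbb P(V)$ and $H$ fixes a point of $\mathbb P(V)$. For example, the pointwise stabilizer of a projective frame splits $V$. Let $\delta(E,V)$ be the least degree of a splitting subgroup, and let $\delta_N$ be its supremum over all systems of dimension $N$.

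A *decomposition* of $V$ is a direct sum decomposition into nonzero subspaces that are permuted by $E$. We call $V$ *primitive* if it has no decomposition with more than one summand.

**Lemma 2.1.**

(a) *If $H$ splits $V$, then in a suitable basis each $h\in H$ acts on $\mathbb P(V)$ by applying $\pi(h)$ to the coordinates. In particular, $H$ splits all nonzero $H$-stable subspaces and quotients.*

(b) *Suppose that $H$ splits $V$, and that its action is lifted to a semilinear action on $V$ with open stabilizers. Then $H$ has an open subgroup $H'$ with $\pi(H')=\pi(H)$ such that $H'\cap G$ acts trivially on $V$.*

(c) *Suppose that $G$ acts trivially on $\mathbb P(V)$. Then $V$ has a decomposition into lines. There is also a splitting subgroup containing $G$ whose degree divides the dimension of every $E$-stable subspace.*

(d) *Let $V=V_1\oplus V_2$ with both summands $E$-stable. If $H_1$ splits $V_1$ and $H_2\subset H_1$ splits $V_2$, then a subgroup of the same degree as $H_2$ splits $V$.*

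(e) *There is an open subgroup $E'$ of degree $1$ such that $E'\cap G$ is nilpotent of order invertible in $k$.*

*Proof.* (a) If $H$ fixes $[v]$, lift each $h$ to the unique semilinear map fixing $v$. Stabilizers of vectors are open, since for $w\notin Kv$ an element fixing $[w]$ and $[v+w]$ fixes $w$. The lifted action factors through $\pi(H)$, and Galois descent gives the basis.

(b) The group $H\cap G$ acts through a group of scalars $\mu_e$, with $e$ invertible in $k$. Let $\ell$ be an $H$-stable line. The action on $\ell^{\otimes e}$ factors through $\pi(H)$, so it has a nonzero invariant by Hilbert's Theorem 90. Write this invariant as $v^{\otimes e}$. Then $H$ permutes $\mu_ev$, and $H\cap G$ is transitive on this set. Take $H'$ to be the stabilizer of $v$.

(c) The algebra $\mathcal A=\mathrm{End}(V)^E$ is central simple of degree $\dim V$ over $K^{\pi(E)}$. A maximal étale subalgebra gives the decomposition into lines. Stable subspaces correspond to right ideals of $\mathcal A$, so their dimensions are divisible by $\operatorname{ind}\mathcal A$. Take $\pi^{-1}(\mathrm{Gal}(K/L))$ for a separable splitting field $L$ of $\mathcal A$ of degree $\operatorname{ind}\mathcal A$.

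(d) Lift the action of $H_2$ to $V$ so that it fixes a nonzero vector of $V_1$, as in (a). Then $H_2\cap G$ acts trivially on $V_1$. Now apply (b) to $V_2$.

(e) This is the Frattini argument, as used by Springer [Sp]. Replace $E$ by a subgroup of degree $1$ for which $|G|$ is minimal. The normalizer in $E$ of a Sylow subgroup of $G$ has degree $1$, so it equals $E$. Hence $G$ is nilpotent.

If $\operatorname{char}k=p>0$, write $G=G_p\times G_{p'}$. The group $\pi(E)$ has $p$-cohomological dimension at most $1$, so $E/G_{p'}\to\pi(E)$ has a continuous homomorphic section [Se, I.3.4 and II.2.2]. Minimality gives $G_p=1$. ∎

The stabilizer $E$ of a structure $\xi$ in $\mathrm{PGL}_{n+1}(K)\rtimes\Gamma$ is a system on $K^{n+1}$, with $G=\mathrm{Aut}(\xi)$ and $\pi(E)=\mathrm{Gal}(K/k_\xi)$. By (a), the fields of definition are exactly the fixed fields of the groups $\pi(H)$ with $H$ a splitting subgroup. Thus
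$$C_n\le\delta_{n+1}.$$

## 3. The divisibility bound

The following proposition gives the first assertion of Theorem C.

**Proposition 3.1.** *For every prime $p$, a system of dimension $N$ has a splitting subgroup whose degree has $p$-adic valuation at most $v_p(N!)$.*

*Proof.* We use induction on $N$. Choose an open normal subgroup $U\subset E$ with $U\cap G=1$. It centralizes $G$. Replace $E$ by the preimage of a Sylow $p$-subgroup of $E/U$, and then apply Lemma 2.1(e). These steps have degree prime to $p$. Now $G$ is a $p$-group of order invertible in $k$, and $E$ acts on it through a $p$-group.

If $G$ acts trivially on $\mathbb P(V)$, use Lemma 2.1(c). Otherwise the image of $G$ in $\mathrm{PGL}(V)$ contains an element of order $p$ centralized by $E$. The eigenspaces of a lift of this element form a decomposition with $m\ge2$ summands.

If $E$ is not transitive on the summands, use Lemma 2.1(d), induction, and the divisibility $a!\,(N-a)!\mid N!$. If $E$ is transitive, pass to the subgroup fixing every summand, whose index divides $m!$. Then use (d), induction, and the divisibility $m!\,((N/m)!)^m\mid N!$. ∎

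## 4. Primitive systems

**Proposition 4.1.** *Suppose that $k$ is infinite, $G$ is nilpotent of order invertible in $k$, and $V$ is primitive. Write $N=\dim V=dw$, with $d$ a power of $2$ and $w$ odd. Let $\bar G$ be the image of $G$ in $\mathrm{PGL}(V)$.*

*Then there is a nonempty $E$-stable set $Y\subset\mathbb P(V)$ on which $\bar G$ acts freely, with*
$$|Y|\le 4^{d-1}w^2\le4^{N-1}.$$
*Moreover $\delta(E,V)\le 4^{d-1}/d^2$.*

*Proof.* **Step 1: $\bar G$ is a Heisenberg group modulo scalars.** Suppose that a subgroup $D\subset\bar G$ is normalized by $E$ and has abelian preimage in $\mathrm{GL}(V)$. The simultaneous eigenspaces of this preimage form a decomposition, so $D=1$. We apply this observation three times.

First, if $z$ lifts a central element of $\bar G$, then $g\mapsto[g,z]$ is a character of $\bar G$. Hence $Z(\bar G)\cap[\bar G,\bar G]$ has abelian preimage and is trivial. Since $\bar G$ is nilpotent, it is abelian.

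Second, the commutator pairing $\bar G\times\bar G\to K^\times$ has trivial radical.

Third, suppose that the Sylow $2$-subgroup $G_2$ of $\bar G$ has exponent $2^e$ with $e\geq2$. Then the subgroup of its $2^{e-1}$-th powers is nontrivial and isotropic, which is impossible. So $G_2$ is elementary abelian.

By nondegeneracy, the lifts of the elements of $\bar G$ span a matrix algebra of dimension $|\bar G|$. This gives a factorization $V=W\otimes U$, where $E$ acts on both $\mathbb P(W)$ and $\mathbb P(U)$, and $G$ acts trivially on $\mathbb P(U)$. By Lemma 2.1(c) and primitivity, $\dim U=1$. Thus $|\bar G|=N^2$.

Write $\bar G=G_2\times G_o$ with $G_o$ of odd order. Correspondingly $V=V_2\otimes V_o$, where $(E,V_2)$ and $(E,V_o)$ are systems of dimensions $d$ and $w$. By the finite Stone–von Neumann theorem, each factor is the space of functions on an abelian group, $B_2$ or $B_o$ respectively. The groups $G_2$ and $G_o$ act by translations and by multiplication by characters.

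**Step 2: the odd factor.** Assume $w>1$. By nondegeneracy and Schur's lemma, $G_o$ is its own centralizer in $\mathrm{PGL}(V_o)$. The involution $\iota:f(x)\mapsto f(-x)$ acts on $G_o$ by inversion. So exactly $w^2$ elements of $\mathrm{PGL}(V_o)$ act on $G_o$ by inversion, and $E$ permutes them.

The stabilizer $E_1$ of $\iota$ therefore has index at most $w^2$. No nontrivial element of $G_o$ commutes with $\iota$, so $E_1\cap G$ acts trivially on $\mathbb P(V_o)$. The eigenspaces of $\iota$ have the distinct coprime dimensions $(w\pm1)/2$, so each is $E_1$-stable. By Lemma 2.1(c), $E_1$ splits $V_o$.

Since $k$ is infinite, the fixed points of $E_1$ are Zariski dense. Choose one with trivial stabilizer in $G_o$. Its $E$-orbit $Y_o$ has at most $w^2$ elements, and $G_o$ acts freely on it.

**Step 3: the even factor.** Assume $d>1$, so that $\operatorname{char}k\ne2$. The lifts $g$ of elements of $G_2$ satisfying $g^2=\pm1$ form the group $\hat G$ generated by translations, characters and $\mu_4$. It is normalized by all semilinear lifts of elements of $E$. Put
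$$T=((V_2^*)^{\otimes4})^{\hat G},\qquad \Phi=(\mathrm{Sym}^4V_2^*)^{\hat G}.$$
Then $\Phi$ is a quotient of $T$, and $G$ acts trivially on $\mathbb P(T)$.

Both spaces have bases given by sums over translation orbits of products $x_ax_bx_cx_e$ with $a+b+c+e=0$ in $B_2$. Hence $\dim T=d^2$. The basis of $\Phi$ is indexed by the subspaces of $B_2$ of dimension at most $2$, so
$$\dim\Phi=d+(d-1)(d-2)/6.$$
This is odd for $d\ge4$, and then $\ker(T\to\Phi)$ has odd dimension. For $d=2$, the space $T$ contains the stable line $(\Lambda^2V_2^*)^{\otimes2}$. In both cases Lemma 2.1(c) shows that $E$ splits $T$. So $E$ splits $\Phi$, which thereby acquires a form over $K^{\pi(E)}$.

The group $\hat G$ acts on quadratic forms through a group of exponent $2$. The squares of its eigenforms lie in $\Phi$ and have no common zero. So $\Phi$ defines a finite morphism on $\mathbb P(V_2)$. The degree of this morphism onto its image divides $4^{d-1}$, so it is separable.

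By Bertini's theorem, $d-1$ general rational members of $\Phi$ meet in $4^{d-1}$ reduced points, all in the open set where $G_2$ acts freely. These points are defined over $K$ and form an $E$-stable set $Y_2$.

**Conclusion.** For a factor of dimension $1$, take its unique point. The set $Y=\{y_2\otimes y_o:y_2\in Y_2,\ y_o\in Y_o\}$ has the required properties, since $w^2\le4^{w-1}$ and $d+w-2\le N-1$. The stabilizer of a point of $Y$ splits $V$, and its degree is at most $|Y|/|\bar G|\le4^{d-1}/d^2$. ∎

## 5. Toric compressions

Let $P\subset\mathrm{Sym}(\Omega)$ be a finite permutation group, let $H\subset P$ be a subgroup, and let $p$ be a prime.

- $H$ is *complementing at $p$* if every $P$-submodule of $\mathbb F_p^\Omega$ has an $H$-stable complement.
- $H$ is *good at $p$* if every $P$-stable full $\mathbb Z_p$-lattice in $\mathbb Q_p^\Omega$ is a direct summand of a permutation $\mathbb Z_pH$-lattice.

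We omit "at $p$" when the condition holds for all $p$. By Maschke's theorem, $H$ is complementing at every prime not dividing $|H|$.

**Lemma 5.1.** *If $H$ is complementing at $p$, then it is good at $p$.*

*Proof.* Put $\Lambda=\mathbb Z_p^\Omega$. Let $M$ be a $P$-stable lattice, scaled so that $M\subset\Lambda$. The images $Z_j$ of $p^{-j}M\cap\Lambda$ in $\Lambda/p\Lambda$, for $j\ge0$, form an increasing exhaustive chain of $P$-submodules. Choose an $H$-decomposition $\Lambda/p\Lambda=\bigoplus W_j$ with $Z_j=W_0\oplus\dots\oplus W_j$. The theory of elementary divisors gives
$$[\Lambda:M]=\prod_j p^{\,j\dim W_j}.$$

The map $\mathrm{End}_H(\Lambda)\to\mathrm{End}_H(\Lambda/p\Lambda)$ is surjective, because both sides have bases indexed by the $H$-orbits on $\Omega^2$. So idempotents lift, and the decomposition lifts to $\Lambda=\bigoplus\Lambda_j$.

Put $M_j=M\cap\bigoplus_{l\ge j}\Lambda_l$. An element of $M_j$ of valuation $i<j$ would give a nonzero element of $Z_i\cap\bigoplus_{l\ge j}W_l=0$. So projection embeds $M_j/M_{j+1}$ in $p^j\Lambda_j$. By the index formula, all these embeddings are isomorphisms.

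Thus $M$ is an iterated extension of summands of permutation lattices. Such extensions split, by Shapiro's lemma and the vanishing of $H^1$ of a finite group with coefficients in a permutation lattice. ∎

**Lemma 5.2.** *A good subgroup $H$ meets every nilpotent normal subgroup of $P$ trivially.*

*Proof.* Otherwise $H$ contains an element $h$ of prime order $p$ lying in a normal $p$-subgroup of $P$. Then $h$ acts trivially on all simple $\mathbb F_pP$-modules.

Choose $P$-stable lattices $\Lambda=M_0\supset\dots\supset M_t=p\Lambda$ with simple successive quotients. Goodness gives $H^1(\langle h\rangle,M_{j+1})=0$, so $M_j=M_j^h+M_{j+1}$. Hence $\Lambda=\Lambda^h+p\Lambda$. Nakayama's lemma gives $h=1$, a contradiction. ∎

The vanishing of $H^1$ for tori whose character lattice is a summand of a permutation lattice is classical [CS]. Bresciani and Yang [BY] use it as a criterion for descent to the field of moduli. We need the following quantitative form.

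**Proposition 5.3.** *Suppose that $G$ is nilpotent and that $V$ has a decomposition into lines indexed by $\Omega$. Let $P$ be the image of $E$ in $\mathrm{Sym}(\Omega)$. If $H\subset P$ is good, then $\delta(E,V)\le[P:H]$.*

*Proof.* Let $E_H$ be the preimage of $H$, and write $\pi(E_H)=\mathrm{Gal}(K/L)$. By Lemma 5.2, $E_H\cap G$ equals $A=\ker(G\to P)$.

The image $\bar A$ of $A$ in $T=(K^\times)^\Omega/K^\times$ is normalized by $E$. Each element of $\Gamma$ acts on a finite subgroup of $T$ by a power map. Hence $\bar A$ is stable under the permutation action of $P$.

Let $M$ be the lattice of algebraic characters of $T$ that are trivial on $\bar A$. It is a $P$-stable sublattice of finite index in the sum-zero sublattice of $\mathbb Z^\Omega$. Since $|\bar A|$ is invertible in $K$, we have $T/\bar A=\mathrm{Hom}(M,K^\times)$.

Let $U\subset\mathbb P(V)$ be the set of points with all coordinates nonzero. Then $U/\bar A$ is a principal homogeneous set under $T/\bar A$, with a compatible continuous action of $E_H/A=\mathrm{Gal}(K/L)$. It defines a class in the torsion group $H^1(L,\mathrm{Hom}(M,K^\times))$, where the Galois group acts on $M$ through $H$.

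Apply goodness to $(M\oplus\mathbb Z(1,\dots,1))\otimes\mathbb Z_p$. It shows that $M\otimes\mathbb Z_p$ is a summand of a permutation $\mathbb Z_pH$-lattice. By Shapiro's lemma and Hilbert's Theorem 90, the $p$-primary part of the cohomology group vanishes. This holds for all $p$.

So some $\bar A$-orbit in $U$ is $E_H$-stable. The stabilizer in $E_H$ of a point of this orbit maps onto $\mathrm{Gal}(K/L)$ and splits $V$. ∎

## 6. A theorem on permutation modules

Let $c(P)$ be the least index of a complementing subgroup of $P$.

**Theorem 6.1.** *Every permutation group $P$ of degree $N$ satisfies $c(P)\le4^{N-1}$.*

We use three elementary facts.

**(F1)** If $R\subset P$, then $c(P)\le[P:R]\,c(R)$. Indeed, $P$-submodules are $R$-submodules.

**(F2)** Let $W=\bigoplus W_l$ be an $H$-stable decomposition of a $P$-module, with $P$-stable partial sums $W_{\le l}$. Suppose that every $P$-submodule of every $W_{\le l}/W_{<l}$ has an $H$-stable complement. Then so does every $P$-submodule of $W$. To see this, choose complements to its graded pieces, view them inside the $W_l$, and add them.

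**(F3)** If $\Omega$ is a disjoint union of $P$-stable sets, on which $P$ induces groups $P_i$, then $c(P)\le\prod c(P_i)$. This follows from (F2) by intersecting the preimages of complementing subgroups.

*Proof of Theorem 6.1.* By (F3) we may assume that $P$ is transitive. Choose a maximal chain of blocks
$$\{\omega\}=\Delta_0\subset\dots\subset\Delta_t=\Omega.$$
Put $m_j=|\Delta_j|/|\Delta_{j-1}|$ and $\lambda=\max(4,m_1,\dots,m_t)$. We prove by induction on $t$ that
$$c(R)\le4^N/\lambda\quad\text{for every normal subgroup }R\text{ of }P.\tag{1}$$
The case $t=0$ is trivial.

For $t\ge1$, put $\Delta=\Delta_{t-1}$, $m=m_t$ and $\lambda'=\max(4,m_1,\dots,m_{t-1})$. Let $P'$ be the group induced on $\Delta$ by its stabilizer. By induction, every normal subgroup $R'$ of $P'$ satisfies
$$c(R')\le b:=4^{|\Delta|}/\lambda'.$$
So it suffices to find $u$ with
$$c(R)\le u\,b^m\qquad\text{and}\qquad u\lambda\le(\lambda')^m.\tag{2}$$

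Let $Q$ be the primitive group induced by $P$ on the $m$ translates $\Delta^1=\Delta,\dots,\Delta^m$ of $\Delta$. Let $\bar R$ be the image of $R$ in $Q$. The kernel of $R\to\bar R$ is normal in $P$, so it induces a normal subgroup of $P'$ on $\Delta$, and likewise on each translate. By (F1) and (F3),
$$c(R)\le|\bar R|\,b^m.$$
This proves (2) with $u=|\bar R|$ in each of the following cases.

- $m\le\lambda'$. Here $\lambda=\lambda'$ and $m!\le(\lambda')^{m-1}$.
- $m=\lambda'+1$. Here $\lambda=m\ge5$ and $m\cdot m!\le6m^2(m-1)^{m-4}\le(m-1)^m$.
- $m\ge\lambda'+2$ and $\bar R\not\supset A_m$. Here $\lambda=m\geq6$, and it suffices to show $m|\bar R|\le4^m$. Since $\bar R$ is normal in $Q$, either $\bar R=1$ or $Q\not\supset A_m$. In the latter case, use $|Q|\le360$ if $m=6$. If $m\ge7$, use Maróti's theorem and $m3^m\le4^m$.

It remains to treat the case $m\ge\lambda'+2$ and $\bar R\supset A_m$. We prove (2) with $u=4^m/m$.

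**Pointwise stabilizers of blocks are large.** Let $R_i$ and $R_{(i)}$ be the setwise and pointwise stabilizers of $\Delta^i$ in $R$. The group $P'$ embeds in an iterated wreath product of symmetric groups of degree at most $\lambda'$. Its simple sections therefore have order at most $\lambda'!<|A_{m-1}|$. So $A_{m-1}$ is not a section of $R_i/R_{(i)}$.

Now $R_{(i)}$ is normal in $R_i$, and $m-1\ge5$. It follows that $R_{(i)}$ induces at least $A_{m-1}$ on the other blocks.

**A partition.** We construct an ordered partition of $\{1,\dots,m\}$ such that every $j\in\{0,\dots,m\}$ is the size of a union of parts. Take one part of size $\lceil m/2\rceil$, and partition the remaining $h=\lfloor m/2\rfloor$ elements recursively.

Let $\mu(m)$ be the number of ordered partitions with these part sizes. Then $\mu(1)=1$, and by induction
$$\mu(m)=\binom mh\mu(h)\le2^{m-1}\frac{4^h}{h}\le\frac{4^m}m.$$

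**The subgroup.** The group induced by $R_1$ on $\Delta$ is normal in $P'$. Let $H_1\subset R_1$ be the preimage of a complementing subgroup of index at most $b$. Choose $r_i\in R$ with $r_i\Delta=\Delta^i$.

Let $H\subset R$ be the subgroup preserving each part of the partition and also the set of cosets $\{r_1H_1,\dots,r_mH_1\}$. This set is a section of $R/H_1\to R/R_1$, and there are at most $b^m$ sections. So $[R:H]\le\mu(m)b^m$. We show that $H$ is complementing in $R$.

Fix $p$. Choose a composition series $(U_l)$ of the $R_1$-module $\mathbb F_p^\Delta$, and $H_1$-stable complements $W_l$ to $U_{l-1}$ in $U_l$. The spaces $\bigoplus_i r_iW_l$ form an $H$-stable decomposition of $\mathbb F_p^\Omega$ with $R$-stable partial sums. By (F2), it suffices to find an $H$-stable complement to each $R$-submodule
$$Z\subset X=\bigoplus_{i=1}^mX_i,\qquad X_i=r_iU_l/r_iU_{l-1}.$$
Here $X_i$ is a simple $R_i$-module on which $R_{(i)}$ acts trivially.

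For $J\subset\{1,\dots,m\}$ and $i\notin J$, put
$$D_i(J)=\{z_i: z\in Z,\ z_a=0\text{ for all }a\in J\}\subset X_i.$$
Then $rD_i(J)=D_{ri}(rJ)$ for $r\in R$. Taking $r\in R_{(i)}$ shows that $D_i(J)$ depends only on $i$ and $|J|$. So it is $R_i$-stable, and equals $0$ or $X_i$. Which alternative holds does not depend on $i$, and $D_i(J)$ decreases as $J$ grows.

Hence there is $j\in\{0,\dots,m\}$ such that $D_i(J)=X_i$ for $|J|<j$ and $D_i(J)=0$ for $|J|\ge j$. It follows that the projection $Z\to\bigoplus_{i\in S}X_i$ is bijective for *every* $S$ of size $j$. Take $S$ to be a union of parts of our partition. Then $\bigoplus_{i\notin S}X_i$ is an $H$-stable complement to $Z$. This proves (2), and hence (1). ∎

For small degrees we need sharp values. Recall that $\beta(1),\dots,\beta(7)$ are $1,2,3,8,8,24,24$.

**Proposition 6.2.** *A transitive group $P$ of degree $N\le7$ has a good subgroup of index at most $\beta(N)$.*

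*Proof.* We go through the transitive groups of these degrees, using Lemma 5.1. The case $N=1$ is trivial.

*Affine groups.* Suppose that $P$ has a regular normal abelian $q$-subgroup $D$. For $p\ne q$, the $D$-module $\mathbb F_p^\Omega$ is semisimple and multiplicity-free. So each $P$-submodule has a unique $D$-stable complement, which must be $P$-stable. Hence every subgroup of order prime to $q$ is complementing.

For solvable groups of prime degree, take a point stabilizer, of index $N$. For $A_4$ and $S_4$, take a subgroup of order $3$, of index at most $8$. The other transitive groups of degree $4$ have order at most $8$. Note that all subgroups of $S_3$ satisfy $c\le3$.

*Groups containing $A_N$, with $N\ge5$.* The only proper nonzero submodules of $\mathbb F_p^N$ are the constants and the sum-zero module. Their complements $\{x_1=0\}$ and $\mathbb F_pe_1$ are stable under a point stabilizer. So $c(P)\le N$.

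*Imprimitive groups of degree $6$.* If there are two blocks of size $3$, then (F1) and (F3) give $c(P)\le2\cdot3^2$. If there are three blocks of size $2$, pass to the stabilizer of a transversal, which has index at most $8$. For this subgroup, $\Omega$ is the union of two isomorphic stable sets of size $3$. By (F2), a single subgroup of index at most $3$ serves for both. So $c(P)\le24$.

*$\mathrm{PSL}_2(5)$ and $\mathrm{PGL}_2(5)$ in degree $6$.* The module $\mathbb F_5^6$ is the direct sum of the trivial module and the simple Steinberg module. So a subgroup of order $5$ is complementing. Its index is at most $24$.

*$\mathrm{PSL}_3(2)$ in degree $7$.* Let $H$ be a Sylow $2$-subgroup, of index $21$. Only $p=2$ needs checking. Averaging over a subgroup of order $7$ splits every $P$-stable lattice into its constant part and its sum-zero part.

Let $I$ and $I'$ be the sum-zero $\mathbb Z_2$-lattices on the points and on the lines of the Fano plane. Both are summands of permutation lattices. The module $I/2I$ consists of the even subsets of the plane. The nonempty ones form four orbits: pairs, $6$-sets, complements of lines, and the other $4$-sets. The complements of lines span a $3$-dimensional submodule, and each other orbit spans $I/2I$. So $I$ has a unique maximal $P$-stable sublattice.

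The incidence maps $I\to I'\to I$ compose to multiplication by $2$. The image of $I'$ in $I/2I$ is the $3$-dimensional submodule. So the maximal sublattice of $I$ is isomorphic to $I'$. By duality, the maximal sublattice of $I'$ is isomorphic to $I$. Therefore every $P$-stable full lattice in $I\otimes\mathbb Q_2$ is isomorphic to $I$ or $I'$, and $H$ is good. ∎

## 7. The upper bounds in Theorems A and B

Let $(E,V)$ be a system of dimension $N$. If $k$ is finite, then $E\to\pi(E)\cong\hat{\mathbb Z}$ has a section. Since finite fields have trivial Brauer group, the proof of Lemma 2.1(c) gives $\delta(E,V)=1$.

So assume that $k$ is infinite. By Lemma 2.1(e), assume also that $G$ is nilpotent of order invertible in $k$. Choose a decomposition $V=\bigoplus_{i=1}^mV_i$ with $m$ maximal, and let $E_i$ be the stabilizer of $V_i$. Each $(E_i,V_i)$ is primitive, since a decomposition of $V_i$ could be transported along its $E$-orbit.

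**Proof that $\delta_N\le4^{N-1}$.** Apply Proposition 4.1 to one summand in each $E$-orbit, and transport the result. We obtain sets $Y_i\subset\mathbb P(V_i)$, permuted by $E$, with $|Y_i|\le4^{\dim V_i-1}$. An element of $G$ that fixes a point of $Y_i$ acts trivially on $\mathbb P(V_i)$.

Choose a line $y_i\in Y_i$ for each $i$. The stabilizer $E^*$ of the set $\{y_1,\dots,y_m\}$ has index at most $\prod|Y_i|\le4^{N-m}$. It preserves $V'=\bigoplus y_i$ and permutes these lines. By Theorem 6.1, Lemma 5.1 and Proposition 5.3, a subgroup $H$ of degree at most $4^{m-1}$ in $E^*$ splits $V'$.

An element of $H\cap G$ fixes every $y_i$, so a linear lift of it is scalar on every $V_i$. These scalars agree, because the lift is scalar on $V'$. Thus $H$ splits $V$, and
$$\delta(E,V)\le4^{N-m}\cdot4^{m-1}=4^{N-1}.\qquad∎$$

**Proof that $\delta_N\le\beta(N)$ for $N\le7$.** We use induction on $N$. One checks that $\beta(a)\beta(b)\le\beta(a+b)$ for $a+b\le7$. By Lemma 2.1(d), we may therefore assume that $E$ is transitive on the $V_i$. Let $a$ be their common dimension.

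- If $a=1$, apply Propositions 5.3 and 6.2.
- If $m=1$, Proposition 4.1 gives $\delta(E,V)\le4$ for $N=4$, and $\delta(E,V)=1$ otherwise.
- Otherwise $(m,a)$ is $(2,2)$, $(3,2)$ or $(2,3)$. Then $\delta(E_1,V_1)=1$ by Proposition 4.1. Lemma 2.1(d) gives $\delta(E,V)\le m\,\beta(N-a)$, which is $4$, $24$ or $6$ respectively.

In each case $\delta(E,V)\le\beta(N)$. ∎

**Corollary 7.1.** *In characteristic $0$, a polarized abelian variety of dimension $g\geq1$ over $K$ has a model over an extension of degree at most $4^{g-1}$ of its field of moduli.*

*Proof.* Its semilinear automorphisms form a system acting on its Lie algebra, and the finite group $G$ acts faithfully there. By the bound on $\delta_g$ and Lemma 2.1(b), some subgroup of degree at most $4^{g-1}$ meets $G$ trivially. This subgroup is a Galois descent datum, which is effective because the variety is projective. ∎

## 8. Lower bounds

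An *$(N,h)$-group* consists of:

- a finite group $F\subset\mathrm{GL}_N(\mathbb C)$;
- a normal subgroup $A$ of diagonal matrices, with $[F:A]=h^2$;
- an irreducible representation $\rho$ of $F$ of dimension $h$, on which $A$ acts by a scalar character $\chi$.

By Frobenius reciprocity and a dimension count, $\mathrm{Ind}_A^F\chi\cong\rho^{\oplus h}$. So every representation of $F$ on which $A$ acts by $\chi$ has dimension divisible by $h$. Also, $\rho(F)$ spans a space of dimension $h^2=[F:A]$. So $A$ contains every element that acts as a scalar in $\rho$, and in particular it contains the centre of $F$.

**Lemma 8.1.** *There is an $(N,\beta(N))$-group. For each prime $p$, there is an $(N,p^{v_p(N!)})$-group.*

*Proof.* The trivial group is a $(1,1)$-group. The product of an $(N_1,h_1)$-group and an $(N_2,h_2)$-group is an $(N_1+N_2,h_1h_2)$-group.

We claim that an $(N,h)$-group $(F,A,\rho)$ gives an $(mN,mh^m)$-group for every $m\ge2$. Write $F\cap\mathbb C^\times=\mu_e\subset A$ and $\tilde F=F\cdot\mathbb C^\times$. Extend $\rho$ to $\tilde F$ by letting scalars act through a suitable power. The homomorphism $\tilde F\to\mathbb C^\times$ given by $xz\mapsto z^e$, for $x\in F$ and $z\in\mathbb C^\times$, has kernel $F$. It induces a surjection
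$$\varphi:\tilde F\wr\mathbb Z/m\longrightarrow\mathbb C^\times\wr\mathbb Z/m$$
with kernel $F^m$. The source lies in $\mathrm{GL}_{mN}(\mathbb C)$ and the target in $\mathrm{GL}_m(\mathbb C)$.

Let $\mathcal H\subset\mathrm{GL}_m(\mathbb C)$ be generated by the cyclic shift and $\mathrm{diag}(1,\zeta_m,\dots,\zeta_m^{m-1})$. It has order $m^3$, contains the scalars $\mu_m$, and acts irreducibly. Put
$$F'=\varphi^{-1}(\mathcal H),\qquad A'=(A\,\mathbb C^\times)^m\cap\varphi^{-1}(\mu_m),\qquad\rho'=\rho^{\otimes m}\otimes\varphi.$$
The group $A'$ is diagonal and normal in $F'$, and it acts by scalars in $\rho'$. We have $|F'|=m^3|F|^m$ and $|A'|=m|A|^m$, so $[F':A']=(mh^m)^2$. The representation $\rho'$ has dimension $mh^m$. It is irreducible, because $\rho^{\otimes m}$ is irreducible on $F^m$ and $\varphi$ is irreducible on $F'/F^m$. This proves the claim.

Iterating the claim gives groups with parameters
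$$\big(p^j,\ p^{(p^j-1)/(p-1)}\big)\qquad\text{and}\qquad\big(3\cdot2^j,\ 3\cdot2^{3\cdot2^j-3}\big).$$
Taking products along the base-$p$ expansion of $N$ gives $h=p^{v_p(N!)}$. Taking products along the binary expansion, and using the second type for $r(N)$ disjoint pairs of adjacent ones, gives $h=\beta(N)$. ∎

**Lemma 8.2.** *Given an $(N,h)$-group, there are a finitely generated field $k/\mathbb C$ and a system $(E,K^N)$ with the following properties. We have $\pi(E)=\Gamma$. The group $E$ acts semilinearly on $K^N$ with open stabilizers, and $G$ acts diagonally. Every splitting subgroup has degree divisible by $h$.*

*Proof.* Let $U$ be a faithful complex representation of $W=F/A$. Put $k'=\mathbb C(U)$ and $k=(k')^W$, so that $\Gamma$ surjects onto $W$. Let $E=F\times_W\Gamma$ act on $\mathbb C^N\otimes_{\mathbb C}K$ through the two factors. Then $G=A$.

We show that the central simple $k$-algebra
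$$\mathcal A=(\mathrm{End}(\rho)\otimes_{\mathbb C}k')^W,$$
of degree $h$, is a division algebra. This is a case of the known formula for the index of a generic algebra (see [KM, §4]), and we include a proof.

Right ideals of $\mathcal A$ correspond to $F$-stable $k'$-subspaces $Z\subset\rho\otimes k'$. Let $\mathcal O$ be the local ring of $U$ at $0$, and put $M=Z\cap(\rho\otimes\mathcal O)$. Since $\mathcal O$ is regular and $M$ is finitely generated,
$$\dim_{k'}Z=\sum_i(-1)^i\dim_{\mathbb C}\mathrm{Tor}_i^{\mathcal O}(M,\mathbb C).$$
Each Tor group is a representation of $F$ on which $A$ acts by $\chi$. So $h$ divides $\dim Z$, and $\mathcal A$ is a division algebra.

Now let $H$ be a splitting subgroup with $\pi(H)=\mathrm{Gal}(K/L)$. By Lemma 2.1(b), the map $\mathrm{Gal}(K/L)\to W$ lifts to a continuous homomorphism into $F$. This lift descends $\rho\otimes K$ to an $L$-vector space with endomorphism algebra $\mathcal A\otimes_kL$. So $L$ splits $\mathcal A$, and $h$ divides $[L:k]$. ∎

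It remains to realize these systems by dynamical systems.

**Lemma 8.3.** *Let $\operatorname{char}k=0$ and $N\ge2$. Let $(E,K^N)$ be a system with $\pi(E)=\Gamma$. Suppose that $E$ acts semilinearly on $K^N$ with open stabilizers and that $G$ acts diagonally. Then the image of $E$ in $\mathrm{PGL}_N(K)\rtimes\Gamma$ is the full stabilizer of an endomorphism of $\mathbb P^{N-1}$ of degree at least $2$.*

*Proof.* Let $\bar G$ be the image of $G$ in $\mathrm{PGL}_N(K)$. It suffices to find an $E$-equivariant endomorphism $f$ with $\mathrm{Aut}(f)=\bar G$.

The field $K(\mathbb P^{N-1})^{\bar G}$ is generated by finitely many invariant Laurent monomials of degree $0$. Choose a positive multiple $e$ of $|G|$ such that $(x_1\cdots x_N)^e$ clears their denominators. Then this field is generated by ratios of $G$-invariant forms of degree $Ne$. The same holds for every positive multiple of that degree.

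Put $D=Ne+1$. The $G$-equivariant homogeneous polynomial maps $K^N\to K^N$ of degree $D$ form a vector space with a semilinear action of $E/G=\Gamma$. By Galois descent, its $E$-invariant elements are Zariski dense. This space contains $(x_1^D,\dots,x_N^D)$. So it contains an $E$-equivariant map $f_0$ that vanishes only at $0$.

The periodic points of an endomorphism of projective space of degree at least $2$ are Zariski dense [Fa, Theorem 5.1]. Replace $f_0$ by an iterate, and $D$ by its degree, so that the fixed locus of $f_0$ contains a projective frame. We still have $Ne\mid D-1$. The fixed locus is finite, because $\mathcal O(1)$ and $\mathcal O(D)$ have different degrees on any curve. So its stabilizer $S\subset\mathrm{PGL}_N(K)$ is finite.

For a $G$-invariant form $q$ of degree $D-1$, put
$$f_q(x)=f_0(x)+q(x)x.$$
For $q$ in a nonempty open set, $f_q$ is a morphism. It has the same fixed points as $f_0$, since $f_q(x)\wedge x=f_0(x)\wedge x$. Hence $\bar G\subset\mathrm{Aut}(f_q)\subset S$.

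Let $g$ be a matrix representing an element of $S\setminus\bar G$. If $g$ gives an automorphism of $f_q$, then $g^{-1}f_qg=\alpha f_q$ for a scalar $\alpha$. Wedging with $x$ shows that $\alpha$ is determined by $g$ and $f_0$, independently of $q$. So all such $q$ lie in the affine subspace defined by
$$(q(gx)-\alpha q(x))\,x=\alpha f_0(x)-g^{-1}f_0(gx).$$
If this subspace contained every $q$, we would have $q\circ g=\alpha q$ for all $q$. Then $g$ would fix $K(\mathbb P^{N-1})^{\bar G}$ pointwise, and so would lie in $\bar G$ by Galois theory. Hence the subspace is proper.

The $E$-invariant forms $q$ are Zariski dense, so one of them lies in the open set and avoids these finitely many subspaces. Take $f=f_q$. ∎

**End of the proofs of Theorems A, B and C.** Let $N=n+1$. By Lemmas 8.2 and 8.3, an $(N,h)$-group gives an endomorphism of $\mathbb P^n$ whose fields of definition all have degree divisible by $h$. By Lemma 8.1 we can take $h=\beta(N)$, which gives $C_n\ge\beta(n+1)$. Together with §7, this proves Theorems A and B.

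We can also take $h=p^{v_p(N!)}$ for any prime $p$. So an integer that is divisible by the gcd attached to every structure is a multiple of $N!$. Together with Proposition 3.1, this proves Theorem C. ∎

**Corollary 8.4.** *There are endomorphisms of $\mathbb P^n$ over $\overline{\mathbb Q}$ with field of moduli $\mathbb Q$ whose fields of definition all have degree at least $\exp\big((1+o(1))\sqrt{n\log n}\big)$.*

*Proof.* Let $p_1,\dots,p_t$ be the first $t$ primes, with $t$ maximal subject to $\sum p_j\le n+1$. Choose a central division algebra of degree $p_j$ over $\mathbb Q$ for each $j$. It defines a twisted action of $\Gamma$ on $\mathbb P^{p_j-1}$. Let $E_j$ be the preimage of this copy of $\Gamma$ in $\mathrm{SL}_{p_j}(K)\rtimes\Gamma$.

The fibre product of the $E_j$ over $\Gamma$ acts on $\bigoplus K^{p_j}$. Extend this action to $K^{n+1}$ by the standard Galois action on the remaining coordinates. The kernel $\prod\mu_{p_j}$ is diagonal, so Lemma 8.3 applies.

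By Lemma 2.1(a), every field of definition of the resulting endomorphism splits each of the division algebras. Its degree is therefore divisible by $\prod p_j$. The prime number theorem gives the estimate. ∎
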